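\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{array,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}_1}
\DeclareMathOperator*{\Res}{Res}

\title[Bilinear KPZ Equations from the Resolvent Identity]{Bilinear Equations of Some KPZ-Class Models from the Resolvent Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rodriguez constructed general Fredholm determinant solutions of six bilinear equations that govern the one-point distributions of reflected Brownian motions and of TASEP-type particle systems. We give one short proof for all six. Once divided by its two determinants, each equation is a single matrix element of the second resolvent identity, and what remains to be checked is a linear relation supplied by the flows. The invertibility assumption of the original theorems is not needed. We also make explicit a boundary condition at $-\infty$ that the original proofs use tacitly, and show by example that it cannot be omitted.
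\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}
Several exactly solvable models in the universality class of Kardar, Parisi, and Zhang \cite{KPZ86} are now known to obey equations from classical soliton theory. Quastel and Remenik \cite{QR22} derived the Kadomtsev--Petviashvili (KP) equation for the KPZ fixed point of \cite{MQR21}, and with Matetski \cite{MQR22} they derived the two-dimensional Toda lattice for polynuclear growth. Rodriguez \cite{Rod25} then found the equations for reflected Brownian motions (RBM) and for five relatives of the totally asymmetric simple exclusion process (TASEP). These six equations, listed in Table~\ref{tab:eqs}, are all forms or limits of Hirota's difference equation \cite{Hir81}.

The main result of \cite{Rod25} is that $\det(I-K)$ solves these equations whenever the $a$-increment of $K$ has rank one and its two factors obey suitable linear flows. Each equation is verified there by a computation of its own. The equations were later recovered in \cite{Rod26} as scalar reductions of a Darboux theory for matrix ``diamond equations'', which is built separately in the discrete, semi-discrete and parabolic regimes and also covers multipoint distributions.

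In this article, we show that all six equations are instances of
\begin{equation}\label{eq:resolvent}
R_L-R_K=R_L(L-K)R_K,\qquad R_A=(I-A)^{-1},
\end{equation}
where $K$ and $L$ are the operators in the two factors of the bilinear form.

\subsection{Main Results}
\begin{table}[tbp]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}clll@{}}
\toprule
\textbf{\#} & \textbf{Bilinear Equation} & \textbf{Constants} & \textbf{Model}\\
\midrule
(1) & $[D_t-\frac12D_a^2]\,F\cdot F_{n-1}=0$ & & RBM\\
(2) & $[D_t-(e^{-D_a}-1)]\,F\cdot F_{n-1}=0$ & $\alpha=2$ & TASEP\\
(3) & $[D_t-(e^{D_a}-1)]\,F\cdot F_{a+1,n-1}=0$ & $\alpha=2$ & Push-TASEP\\
(4) & $[e^{D_t}-pe^{-D_a}-(1-p)]\,F\cdot F_{n-1}=0$ & $p=-\frac{\beta\delta}{\gamma}$ & Parallel TASEP\\
(5) & $[e^{D_t}-pe^{-D_a}-(1-p)]\,F\cdot F_{t+1,n-1}=0$ & $p=\frac{\alpha\beta}{1+\beta-\alpha}$ & Bernoulli Jumps, Blocking\\
(6) & $[e^{D_t}-pe^{D_a}-(1-p)]\,F\cdot F_{t+1,a+1,n-1}=0$ & $p=\frac{\beta(1-\alpha)}{\beta-\alpha}$ & Bernoulli Jumps, Pushing\\
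\bottomrule
\end{tabular}
\medskip
\caption{The six equations. In (4)--(6) the constants $\alpha,\beta,\gamma,\delta$ are arbitrary, provided the denominator of $p$ is nonzero.}
\label{tab:eqs}
\end{table}

\begin{table}[tbp]
\centering\small
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{\#} & \multicolumn{2}{l}{\textbf{$n$--flows}} & \textbf{Flux} $J^n$\\
\midrule
(1) & $\nabla_n^+\psi=\partial_a\psi$ & $\nabla_n^-\phi=\partial_a\phi$ & $\psi_{n-1}\otimes\phi$\\
(2,3,5,6) & $\nabla_n^+\psi=\alpha\nabla_a^+\psi$ & $\nabla_n^-\phi=\alpha\nabla_a^-\phi$ & $\alpha\,\psi_{a+1,n-1}\otimes\phi$\\
(4) & $\psi_{n+1}=\delta\psi_{a+1}-\gamma\psi_{t-1}$ & $\phi_{n-1}=\delta\phi_{a-1}-\gamma\phi_{t+1}$ & $\delta\,\psi_{a+1,n-1}\otimes\phi$\\
 & & & $\quad+\,\beta\gamma\,\psi_{t-1,n-1}\otimes\phi_{t+1,a+1}$\\
\midrule
\textbf{\#} & \multicolumn{2}{l}{\textbf{$t$--flows}} & \textbf{Flux} $J^t$\\
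\midrule
(1) & $\partial_t\psi=\frac12(1+\partial_a)^2\psi$ & $\partial_t\phi=-\frac12(1-\partial_a)^2\phi$ & $\psi\otimes\phi+\frac12(\partial_a\psi\otimes\phi-\psi\otimes\partial_a\phi)$\\
(2) & $\partial_t\psi=-\frac12\nabla_a^-\psi$ & $\partial_t\phi=-\frac12\nabla_a^+\phi$ & $-\frac12\,\psi\otimes\phi_{a+1}$\\
(3) & $\partial_t\psi=2\nabla_a^+\psi$ & $\partial_t\phi=2\nabla_a^-\phi$ & $2\,\psi_{a+1}\otimes\phi$\\
(4,5) & $\nabla_t^+\psi=\beta\nabla_a^-\psi$ & $\nabla_t^-\phi=\beta\nabla_a^+\phi$ & $\beta\,\psi\otimes\phi_{t+1,a+1}$\\
(6) & $\nabla_t^+\psi=\beta\nabla_a^+\psi$ & $\nabla_t^-\phi=\beta\nabla_a^-\phi$ & $\beta\,\psi_{a+1}\otimes\phi_{t+1}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The linear flows of \cite{Rod25} and their fluxes.}
\label{tab:flows}
\end{table}

Throughout, the parameters $(t,a,n)$ range over $U=U_t\times U_a\times U_n$, where $U_n$ is an interval of integers. We take $U_a=\R$ for equation (1) and $U_a=\Z$ otherwise. The set $U_t$ is an open subset of $\R$ for (1)--(3), and a subset of $\Z$ for (4)--(6). \emph{We display only the indices that are shifted}, so that $\psi=\psi_{t,a,n}$ and $\psi_{a+1,n-1}=\psi_{t,a+1,n-1}$. Put $\Delta_n=\nabla_n^-$. Let $\Delta_t,\Delta_a$ denote $\partial_t,\partial_a$ when the variable is continuous, and $\nabla_t^+,\nabla_a^-$ when it is discrete.

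Call a family $K=K_{t,a,n}$ of trace-class integral operators on $L^2(X,\mu)$ \emph{regular} if the following hold. In trace norm, it is $C^1$ in $t$ and $C^2$ in $a$, whenever these variables are continuous. For each $(t,n)$ and a.e.\ $(x,y)$, the kernel $K(x,y)$ tends to $0$ as $a\to-\infty$, and in continuous time $|\partial_tK(x,y)|$ is integrable (or summable) in $a$ near $-\infty$. Every family in the classes $C_r^{1,2}$, $C_r^1$ and $B_r$ of \cite{Rod25} is regular.

\begin{theorem}[\textbf{General Solutions}]\label{thm:main}
Fix one of the equations \textup{(1)--(6)}, and let $K$ be a regular family with the following properties:
\begin{enumerate}[(i)]
\item \textup{($a$--flows):} $\Delta_aK=\psi\otimes\phi$.
\item \textup{($n$-- and $t$--flows):} $\psi$ and $\phi$ obey the corresponding flows in Table~\ref{tab:flows}.
\item \textup{(No boundary terms):} for each $(t,n)$, the kernels of $J^n$ and $J^t$ tend to $0$ a.e.\ as $a\to-\infty$.
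\end{enumerate}
Then $F=\det(I-K)$ satisfies that equation at every point of $U$ where its terms are defined.
\end{theorem}

The six cases are Thms.\ 2.1, 2.3, 2.5, 2.7, 2.9 and 2.11 of \cite{Rod25}, which include Thms.\ 1.1, 1.5 and 1.9 of its introduction. Unlike those statements, ours does not require $I-K$ to be invertible.

\begin{remark}\label{rem:boundary}
Condition (iii) is not listed among the hypotheses in \cite{Rod25}, but each of the six proofs there uses it in its first step: $J^n$ and $J^t$ are exactly the terms discarded at $-\infty$ when an integral or a telescoping sum is evaluated. The condition does not follow from the other hypotheses, and without it the statements are false (Appendix~\ref{app:A}). Thus Thm.~\ref{thm:main} assumes nothing beyond what the original proofs use. Condition (iii) holds for all the KPZ models treated in \cite{Rod25} (Section~\ref{sec:3}).
\end{remark}

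The proof rests on one observation. Every shift or derivative in the equation changes $K$ by an operator $f\otimes v$ and $L$ by an operator $u\otimes g$, with the \emph{same} $f$ and $g$ each time. The equation is therefore the value of one linear functional, and \eqref{eq:resolvent} exhibits a vector in the kernel of that functional. Resolvents are taken only at $K$ and $L$, and they are never differentiated or moved to another lattice point.

The ingredients have a long history. That Fredholm determinants are tau functions goes back at least to P\"oppe and Sattinger \cite{PS88}, who derived the KP bilinear identity by the dressing method; see \cite{Dol09} for the Hirota--Miwa equation and \cite{DS26} for the modified KP hierarchy, whose first member is equation (1) up to scaling. Finite Gram determinants are classically handled with Jacobi's identity \cite{OHTI93,Hir04}, and rank-one increments are central to \cite{GK04} and to the Cauchy matrix approach (see, e.g., \cite{YN11}). The closest argument to ours is in \cite{Rod25} itself. The increment formulas of Lem.~\ref{lem:increments} come from there, and the three continuous-time proofs there end with the Sherman--Morrison formula, a rank-one form of \eqref{eq:resolvent}. What we add is Lem.~\ref{lem:key}, which replaces the six nonlinear computations by linear ones. The gain is largest in discrete time, where $L-K$ generally has rank two and \cite{Rod25} proceeds by repeated re-expansion of determinant ratios.

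\subsection{Outline}
Section~\ref{sec:2} contains the proof of Thm.~\ref{thm:main}. In Section~\ref{sec:3} we check condition (iii) for the KPZ models, and in Appendix~\ref{app:A} we show that it cannot be dropped.

\subsection{Preliminaries and Conventions}
\paragraph{Trace-Class Operators}
Let $\HH=L^2(X,\mu)$ be separable, and let $\II$ be its trace class. We write $\langle u,v\rangle=\int uv\,d\mu$ and $(u\otimes v)h=\langle h,v\rangle u$. We use three standard facts about $\tau(A)=\det(I-A)$, for which see \cite[Chs.\ 3 and 5]{Sim05}: $\tau$ is an entire function on $\II$, the determinant is multiplicative, and $\tau(u\otimes v)=1-\langle u,v\rangle$. If $I-A$ is invertible, the factorization $I-A-u\otimes v=(I-A)(I-(R_Au)\otimes v)$ gives
\begin{equation}\label{eq:affine}
\tau(A+u\otimes v)=\tau(A)\bigl(1-\langle R_Au,v\rangle\bigr).
\end{equation}
Hence $\tau$ is affine along rank-one directions, and its differentials satisfy
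\begin{equation}\label{eq:diff}
d\tau_A[u\otimes v]=-\tau(A)\langle R_Au,v\rangle,\qquad d^2\tau_A[u\otimes v,u\otimes v]=0.
\end{equation}

\paragraph{Difference and Hirota Operators}
We set $\nabla_s^+h=h_{s+1}-h$ and $\nabla_s^-h=h-h_{s-1}$. The Hirota operators are defined by $e^{\epsilon D_s}F\cdot G=F(s+\epsilon)G(s-\epsilon)$, with $D_s^k$ read off from the Taylor expansion in $\epsilon$. The flows are imposed wherever their terms are defined, and are understood classically: $\psi$ and $\phi$ take values in $\HH$, and the derivatives that occur exist in norm and are continuous on $U$. Kernels are taken to be jointly measurable in $(a,x,y)$.

\section{Fredholm Determinant General Solutions}\label{sec:2}
We first prove two lemmas common to all the equations.

\begin{lemma}[\textbf{Kernel Increments}]\label{lem:increments}
Under the hypotheses of Thm.~\ref{thm:main}, $\Delta_nK=J^n$ and $\Delta_tK=J^t$.
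\end{lemma}
\begin{proof}
The flows give the conservation laws
\begin{equation}\label{eq:conservation}
\Delta_s(\psi\otimes\phi)=\Delta_aJ^s,\qquad s\in\{n,t\}.
\end{equation}
Indeed, expand the left side by the product rule, which for discrete $s$ reads $\nabla_s^+(\psi\otimes\phi)=\nabla_s^+\psi\otimes\phi_{s+1}+\psi\otimes\nabla_s^-\phi_{s+1}$, and insert the flows. For equation (1) the result is $\partial_aJ^s$ by the product rule in $a$. On the lattice it is $\nabla_a^-J^s$ by one of
\[
\nabla_a^+u\otimes v+u\otimes\nabla_a^-v=\nabla_a^-(u_{a+1}\otimes v),\qquad
\nabla_a^-u\otimes v+u\otimes\nabla_a^+v=\nabla_a^-(u\otimes v_{a+1}).
\]
The only exception is the $n$--flow of (4), which gives
\[
\nabla_n^-(\psi\otimes\phi)=\delta\,\nabla_a^-(\psi_{a+1,n-1}\otimes\phi)+\gamma\,\nabla_t^+(\psi_{t-1,n-1}\otimes\phi).
\]
Here the pair $(\psi_{t-1,n-1},\phi)$ obeys the $t$--flows, so the case $s=t$ turns the last term into $\beta\gamma\,\nabla_a^-(\psi_{t-1,n-1}\otimes\phi_{t+1,a+1})$. This proves \eqref{eq:conservation}.

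By (i) and \eqref{eq:conservation}, the operator $C=\Delta_sK-J^s$ does not depend on $a$.\footnote{For $a\in\R$, apply $\Delta_s$ under the integral sign in $K_{t,a,n}-K_{t,b,n}=\int_b^a\psi_{t,r,n}\otimes\phi_{t,r,n}\,dr$. By Fubini's theorem, for a.e.\ $(x,y)$ the resulting identity of kernels holds for a.e.\ $a$, and the limit is taken along such $a$.} By (iii), the kernel of $\Delta_sK$ then tends to $C(x,y)$ as $a\to-\infty$. By regularity, this kernel either tends to $0$ or is integrable (summable) near $-\infty$. Hence $C=0$.
\end{proof}

Each equation has the form $P(D)\,F\cdot G=0$ with $F=\tau(K)$ and $G=\tau(L)$, where $L$ is a shifted copy of $K$. Fix a point of $U$. We may assume that $I-K$ and $I-L$ are invertible there. Indeed, the hypotheses are preserved by $(K,\psi)\mapsto(zK,z\psi)$, invertibility holds for small $z$, and the left side of the equation is an entire function of $z$.

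\begin{lemma}[\textbf{Bilinear Form of the Resolvent Identity}]\label{lem:key}
Given $f,g\in\HH$, define a linear functional on $\HH\oplus\HH\oplus\II$ by
\[
\Lambda(u,v,W)=\langle R_Lu,g\rangle-\langle R_Kf,v\rangle-\langle R_LWR_Kf,g\rangle .
\]
Then
\begin{equation}\label{eq:null}
\Lambda(f,g,L-K)=0.
\end{equation}
Moreover, for any parameter $s$ on which $K$ and $L$ depend,
\begin{alignat}{2}
(e^{D_s}-1)\,F\cdot G&=FG\,\Lambda(u,v,u\otimes v)&\qquad&\text{if }\ \nabla_s^+K=f\otimes v,\ \ \nabla_s^-L=u\otimes g,\label{eq:step}\\
D_s\,F\cdot G&=FG\,\Lambda(u,v,0)&&\text{if }\ \partial_sK=f\otimes v,\ \ \partial_sL=u\otimes g.\label{eq:der}
\end{alignat}
\end{lemma}
\begin{proof}
Equation \eqref{eq:null} is \eqref{eq:resolvent} applied to $f$ and paired with $g$. In \eqref{eq:step}, formula \eqref{eq:affine} gives
\[
F_{s+1}G_{s-1}=FG\,\bigl(1-\langle R_Kf,v\rangle\bigr)\bigl(1+\langle R_Lu,g\rangle\bigr),
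\]
and $\langle R_Kf,v\rangle\langle R_Lu,g\rangle=\langle R_L(u\otimes v)R_Kf,g\rangle$. Equation \eqref{eq:der} follows from \eqref{eq:diff}.
\end{proof}

\subsection{RBM Equation}
\begin{proof}[Proof of Thm.~\ref{thm:main} for \textup{(1)}]
Take $L=K_{n-1}$, $f=\psi$ and $g=\phi_{n-1}$. The $n$--flows say that $f=(1+\partial_a)\psi_{n-1}$ and $g=(1-\partial_a)\phi$. So (i) and Lem.~\ref{lem:increments} give
\[
(\partial_t-\tfrac12\partial_a^2)K=f\otimes g=(\partial_t+\tfrac12\partial_a^2)L,\qquad L-K=-\psi_{n-1}\otimes\phi .
\]
Since $\partial_aK=f\otimes\phi$ and $\partial_aL=\psi_{n-1}\otimes g$ have rank at most one, the term $d^2\tau$ drops out of the chain rule for $\partial_a^2F$ and $\partial_a^2G$. By \eqref{eq:diff},
\begin{align*}
[D_t-\tfrac12D_a^2]\,F\cdot G&=G\,(\partial_t-\tfrac12\partial_a^2)F-F\,(\partial_t+\tfrac12\partial_a^2)G+\partial_aF\,\partial_aG\\
&=FG\,\bigl(-\langle R_Kf,g\rangle+\langle R_Lf,g\rangle+\langle R_Kf,\phi\rangle\langle R_L\psi_{n-1},g\rangle\bigr)\\
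&=FG\,\Lambda(f,g,L-K)=0.\qedhere
\end{align*}
\end{proof}

\subsection{TASEP Equations}\label{sec:tasep}
In each of (2)--(6), the Hirota operator is $D_t$ or $e^{D_t}-1$, minus $p\,(e^{D_s}-1)$. Here $s=-a$ in (2), (4), (5) and $s=a$ in (3), (6), and we set $p=1$ in (2), (3). Both parts are covered by Lem.~\ref{lem:key}, with the same $f$ and $g$. Table~\ref{tab:steps} lists the vectors $(u,v)$ for the time part, read from $\Delta_tK=J^t$, and the vectors $(\bar u,\bar v)$ for the space part, read from (i).

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}cccccc@{}}
\toprule
 & (2) & (3) & (4) & (5) & (6)\\
\midrule
$L$ & $K_{n-1}$ & $K_{a+1,n-1}$ & $K_{n-1}$ & $K_{t+1,n-1}$ & $K_{t+1,a+1,n-1}$\\
$f$ & $\psi$ & $\psi_{a+1}$ & $\psi$ & $\psi$ & $\psi_{a+1}$\\
$g$ & $\phi_{a+1,n-1}$ & $\phi_{a+1,n-1}$ & $\phi_{a+1,n-1}$ & $\phi_{t+1,a+1,n-1}$ & $\phi_{t+1,a+1,n-1}$\\
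\midrule
$u$ & $-\frac12\psi_{n-1}$ & $2\psi_{a+2,n-1}$ & $\beta\psi_{t-1,n-1}$ & $\beta\psi_{n-1}$ & $\beta\psi_{a+2,n-1}$\\
$v$ & $-\frac12\phi_{a+1}$ & $2\phi$ & $\beta\phi_{t+1,a+1}$ & $\beta\phi_{t+1,a+1}$ & $\beta\phi_{t+1}$\\
\midrule
$\bar u$ & $-\psi_{a+1,n-1}$ & $\psi_{a+1,n-1}$ & $-\psi_{a+1,n-1}$ & $-\psi_{t+1,a+1,n-1}$ & $\psi_{t+1,a+1,n-1}$\\
$\bar v$ & $-\phi$ & $\phi_{a+1}$ & $-\phi$ & $-\phi$ & $\phi_{a+1}$\\
\midrule
$\kappa$ & $\frac12$ & $1$ & $-\frac{\beta}{\gamma}$ & $\frac{\beta(1+\beta)}{1+\beta-\alpha}$ & $\frac{\beta(1-\beta)}{\alpha-\beta}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The data for Lem.~\ref{lem:key}.}
\label{tab:steps}
\end{table}

Put $W=0$ in continuous time and $W=u\otimes v$ in discrete time. By \eqref{eq:step}--\eqref{eq:der}, the left side of the equation is $FG\,\Lambda(u-p\bar u,\;v-p\bar v,\;W-p\,\bar u\otimes\bar v)$. By \eqref{eq:null}, it vanishes as soon as
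\begin{equation}\label{eq:linear}
u-p\bar u=\kappa f,\qquad v-p\bar v=\kappa g,\qquad W-p\,\bar u\otimes\bar v=\kappa(L-K).
\end{equation}
It remains to check \eqref{eq:linear}. In (3) and (6) we will use the diagonal increment
\begin{equation}\label{eq:diag}
K_{a+1,n-1}-K=\psi_{a+1}\otimes\phi_{a+1}-J^n_{a+1}=(1-\alpha)\,\psi_{a+1,n-1}\otimes\phi_{a+1}.
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:main} for \textup{(2)} and \textup{(3)}]
The first two relations in \eqref{eq:linear} are the $n$--flows
\[
\psi=2\psi_{a+1,n-1}-\psi_{n-1},\qquad \phi_{a+1,n-1}=2\phi-\phi_{a+1},
\]
with the first taken at $a+1$ in case (3). The third relation is $\Delta_nK=J^n$ in case (2), and \eqref{eq:diag} in case (3).
\end{proof}

\subsection{Discrete-Time TASEP Equations}
\begin{proof}[Proof of Thm.~\ref{thm:main} for \textup{(4)}]
Since $p=\kappa\delta$ and $\beta=-\kappa\gamma$, the three relations in \eqref{eq:linear} are multiples of the $n$--flow for $\psi$, the $n$--flow for $\phi$, and $\Delta_nK=J^n$.
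\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main} for \textup{(5)} and \textup{(6)}]
Let $(f_0,f_1)$ be $(\psi_{n-1},\psi_{a+1,n-1})$ in case (5), and $(\psi_{a+1,n-1},\psi_{a+2,n-1})$ in case (6). The flows give $f=(1-\alpha)f_0+\alpha f_1$ and
\begin{alignat*}{5}
&(5):&\quad u&=\beta f_0,&\quad \bar u&=\beta f_0-(1+\beta)f_1,&\quad \kappa(1-\alpha)&=(1-p)\beta,&\quad \kappa\alpha&=p(1+\beta),\\
&(6):& u&=\beta f_1,& \bar u&=(1-\beta)f_0+\beta f_1,& \kappa(1-\alpha)&=-p(1-\beta),& \kappa\alpha&=(1-p)\beta,
\end{alignat*}
where the last two columns follow from the values of $p$ and $\kappa$. Hence $u-p\bar u=\kappa f$. The vectors $g,v,\bar v$ have the same coefficients as $f,u,\bar u$, with $(\phi_{t+1,a+1},\phi_{t+1})$ in place of $(f_0,f_1)$. Hence also $v-p\bar v=\kappa g$.

Finally, $L_{t-1}-K=w\otimes\bar v$. In case (5) this is $\Delta_nK=J^n$, with $w=\alpha f_1$; in case (6) it is \eqref{eq:diag}, with $w=(1-\alpha)f_0$. In both cases the display above shows that $\kappa w=p(u-\bar u)$. As $L-L_{t-1}=u\otimes g$, we get
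\[
\kappa(L-K)=u\otimes(v-p\bar v)+p(u-\bar u)\otimes\bar v=u\otimes v-p\,\bar u\otimes\bar v.\qedhere
\]
\end{proof}

\section{KPZ Models and One-Point Distributions}\label{sec:3}
In \cite[Sec.~3]{Rod25}, known formulas for the one-point distributions of the models in Table~\ref{tab:eqs}, including RBM and TASEP with a moving wall, are written as $\det(I-K)$ with $K$ regular and satisfying (i) and (ii). We do not repeat that verification, but we record that (iii) can be read off from the formulas for $\psi$ and $\phi$ given there. Fix $t$, $n$ and $x,y\in X$, and let $a\to-\infty$.
\begin{itemize}
\item In the two RBM models, $\psi(x)$ and $\partial_a\psi(x)$ have Gaussian decay, and $\phi(y)$ is $e^a$ times a polynomial in $a$.
\item In Push-TASEP, $\psi(x)$ is $2^{-a}$ times a Laurent coefficient, of order $a+O(1)$, of a constant multiple of $(1-w)^ne^{t/w}$. It thus decays faster than any exponential, while $\phi(y)$ is $2^a$ times a polynomial in $a$.
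\item In the remaining models, $\psi(x)=0$ for all sufficiently negative $a$.
\end{itemize}
In each case both fluxes tend to $0$. So Thm.~\ref{thm:main} yields all the one-point equations of \cite{Rod25}.

\appendix
\section{The Boundary Condition Cannot Be Dropped}\label{app:A}
This appendix justifies Rem.~\ref{rem:boundary} and is not used in the proof of Thm.~\ref{thm:main}. Take $X$ to be a single point, so that operators are scalars, and let $U_n=\Z$.

\begin{example}[RBM equation]
Put $\lambda(w)=1+w$ and $e_w=\lambda(w)^ne^{wa+t\lambda(w)^2/2}$. Then $e_w$ solves the flows for $\psi$, and $1/e_w$ solves those for $\phi$. By linearity, so do
\begin{equation}\label{eq:example}
\psi=e_{w_1}+\Res_{w=w_0}e_w,\qquad \phi=\frac1{e_{w_2}}+\Res_{w=w_0}\frac1{\lambda(w)e_w},
\end{equation}
where $(w_0,w_1,w_2)=(-1,2,-2)$. The residues are polynomials in $(t,a)$ times $e^{-a}$ and $e^{a}$, respectively. The first vanishes for $n\ge0$ and the second for $n<0$. So $\psi\phi$ and its derivatives decay exponentially as $a\to-\infty$. Consequently $K=\int_{-\infty}^a\psi\phi$ satisfies every hypothesis of \cite[Thm.~1.1]{Rod25}, with $I-K$ invertible for very negative $a$. However, at $n=0$ we have $J^n\to1$. Explicitly,
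\[
F_{t,a,0}=1-\tfrac13e^{3a+9t/2}-\tfrac14e^{4a+4t},\qquad F_{t,a,-1}=1+e^{a-t/2}+\tfrac1{12}e^{4a+4t},
\]
and direct substitution gives $[D_t-\frac12D_a^2]\,F_{t,a,0}\cdot F_{t,a,-1}=-e^{4a+4t}\neq0$.
\end{example}

\begin{example}[Lattice equations]
For (2)--(6), let $e_w=w^a\nu(w)^t\lambda(w)^n$, with $\nu$ and $\lambda$ determined by the flows for $\psi$. Again $1/e_w$ solves the flows for $\phi$. In (2), (3), and for generic real constants in (4)--(6), we have $\kappa\ne0$, and $\lambda$ has a simple real zero $w_0\neq0$ at which $\nu$ is analytic and nonzero. Use \eqref{eq:example} with real $w_1,w_2$ close to $w_0$ and $|w_2|<|w_0|<|w_1|$, and set $K=\sum_{r\le a}\psi_{t,r,n}\phi_{t,r,n}$.

As before, products of $\psi$ and $\phi$ at the same level $n$ decay exponentially. So the hypotheses stated in \cite{Rod25} hold, and $J^t\to0$. At $n=0$, the product of the two residues gives $J^n\to c=w_0/\lambda'(w_0)\ne0$, so that $\Delta_nK=J^n-c$. The third relation in \eqref{eq:linear} then holds with $L-K-c$ in place of $L-K$, and the left side of the equation equals $\kappa FG\,\Lambda(0,0,-c)=\kappa c\,fg$. This is nonzero, because at $n=0$ the factors $f$ and $g$ are shifts of $e_{w_1}$ and $1/e_{w_2}$.
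\end{example}

\begin{thebibliography}{OHTI93}
\bibitem[Dol09]{Dol09} A. Doliwa, \emph{Desargues maps and the Hirota--Miwa equation}, arXiv:0906.1000.

\bibitem[DS26]{DS26} D. Dai and H.-H. Sheng, \emph{Fredholm determinant solutions to the modified KP hierarchy and 2D Toda lattice: isospectral and non-isospectral reductions}, arXiv:2609.37421.

\bibitem[GK04]{GK04} M. Gekhtman and A. Kasman, \emph{Integrable systems and rank one conditions for rectangular matrices}, arXiv:math-ph/0408038.

\bibitem[Hir81]{Hir81} R. Hirota, \emph{Discrete analogue of a generalized Toda equation}, J. Phys. Soc. Japan \textbf{50} (1981), 3785--3791.

\bibitem[Hir04]{Hir04} R. Hirota, \emph{The direct method in soliton theory}, Cambridge University Press, 2004.

\bibitem[KPZ86]{KPZ86} M. Kardar, G. Parisi, and Y.-C. Zhang, \emph{Dynamic scaling of growing interfaces}, Phys. Rev. Lett. \textbf{56} (1986), 889--892.

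\bibitem[MQR21]{MQR21} K. Matetski, J. Quastel, and D. Remenik, \emph{The KPZ fixed point}, Acta Math. \textbf{227} (2021), 115--203.

\bibitem[MQR22]{MQR22} K. Matetski, J. Quastel, and D. Remenik, \emph{Polynuclear growth and the Toda lattice}, arXiv:2209.02643.

\bibitem[OHTI93]{OHTI93} Y. Ohta, R. Hirota, S. Tsujimoto, and T. Imai, \emph{Casorati and discrete Gram type determinant representations of solutions to the discrete KP hierarchy}, J. Phys. Soc. Japan \textbf{62} (1993), 1872--1886.

\bibitem[PS88]{PS88} Ch. P\"oppe and D. H. Sattinger, \emph{Fredholm determinants and the $\tau$ function for the Kadomtsev--Petviashvili hierarchy}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 505--538.

\bibitem[QR22]{QR22} J. Quastel and D. Remenik, \emph{KP governs random growth off a 1-dimensional substrate}, Forum Math. Pi \textbf{10} (2022), e10.

\bibitem[Rod25]{Rod25} C. A. Rodriguez, \emph{Bilinear differential--difference equations and one-point distributions of some KPZ-class models}, arXiv:2509.16316.

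\bibitem[Rod26]{Rod26} C. A. Rodriguez, \emph{Non-abelian Hirota--Miwa equations for the KPZ universality class}, arXiv:2608.02772.

\bibitem[Sim05]{Sim05} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Mathematical Surveys and Monographs, vol.~120, American Mathematical Society, 2005.

\bibitem[YN11]{YN11} S. Yoo-Kong and F. Nijhoff, \emph{Elliptic $(N,N')$-soliton solutions of the lattice KP equation}, arXiv:1111.5366.
\end{thebibliography}
\end{document}
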